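\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\PN}{\mathcal{PN}}
\newcommand{\LC}{\mathcal{LC}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Short Proof of Lamprecht's Convolution Theorem]{A Short Proof of
Lamprecht's Convolution Theorem for Polynomials Having Only Real Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lamprecht's real analogue of
Suffridge's convolution theorem. It covers zeros of both signs, strict
separation, monotonicity in $q$, and the log-concave limit case. The interlacing
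theory used in the earlier proofs is replaced by one algebraic identity with
non-negative weights.
\end{abstract}

\maketitle

\section{Introduction}

The convolution theorem of Grace \cite{grace} and Szeg\H{o} \cite{szego}
contains the following statement about real zeros.

\begin{theorem}\label{thm:classical}
Suppose that the real polynomial $\sum_{k=0}^n\binom nk a_kz^k$ has only real
zeros and that the real polynomial $\sum_{k=0}^n\binom nk b_kz^k$ has only
non-positive zeros. Then $\sum_{k=0}^n\binom nk a_kb_kz^k$ has only real zeros
or vanishes identically.
\end{theorem}

\subsection{The extensions of Suffridge and Lamprecht}

Define $C_k^n(q)$ by
\[
R_n(q)=R_n(q;z):=\prod_{j=0}^{n-1}(1+q^jz)=\sum_{k=0}^nC_k^n(q)z^k .
\]
These numbers are positive for $q\in(0,1]$ and equal $\binom nk$ for $q=1$. For
$q<1$ the $q$-binomial theorem gives
\begin{equation}\label{eq:C}
C_k^n(q)=q^{k(k-1)/2}\prod_{j=1}^k\frac{1-q^{n-k+j}}{1-q^j}.
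\end{equation}
Suffridge \cite{suffridge} found a convolution theorem with the weights
$C_k^n(q)$, $|q|=1$, for polynomials whose zeros lie on the unit circle and keep
a prescribed distance from each other. Lamprecht \cite{lamprecht} proved the
counterpart for $q\in[0,1]$ and real zeros. His result extends Theorem
\ref{thm:classical} and the description of multiplier sequences by P\'olya and
Schur \cite{polyaschur}.

\subsection{Earlier proofs}

Lamprecht deduces his theorem from two theorems on the preservation of
interlacing, which he proves by a simultaneous induction. This requires a second
notion of interlacing for zeros of mixed sign, two real versions of a lemma of
Ruscheweyh, and $q$-analogues of the theorems of Rolle and Laguerre.

The simplest treatment known to us is that of Leake and Ryder \cite{leakeryder}.
They streamline Lamprecht's argument, stating the result for zeros of one sign
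and non-strict separation, and adapt it to prove a conjecture from \cite{bks}.
The recent applications in \cite{mmp} quote the theorem from \cite{lamprecht}.

The proof below gives the whole theorem. It uses no interlacing lemma, no form
of the theorems of Rolle and Laguerre, and not even Theorem \ref{thm:classical}.
Its only induction concerns the position of a single complex number.

\section{Main results}

\subsection{Lamprecht's theorem}

We keep the notation of \cite{lamprecht}. Let $\R_n[z]$ be the space of real
polynomials of degree at most $n$, and let
$\sum a_kz^k*\sum b_kz^k:=\sum a_kb_kz^k$. A bar over a subset of $\R_n[z]$
denotes its closure. A real polynomial is \emph{one-signed} if its coefficients
are all $\geq0$ or all $\leq0$.

Let $q\in(0,1]$. The zeros of a polynomial, listed with multiplicity, are
\emph{$q$-separated} if they are real and if $x/y\le q$ for any two entries
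$x,y$ of equal sign with $0<|x|\le|y|$. They are \emph{strictly $q$-separated}
if these inequalities are strict. A zero at the origin may have any order. The
class $\cR_n(q)$ consists of $0$ and the members of $\R_n[z]$ with strictly
$q$-separated zeros, and $\cN_n(q)$ consists of $0$ and the members of
$\cR_n(q)$ without positive zeros. Put
\begin{align*}
\PR_n(q)&:=\{f\in\R_n[z]:f*R_n(q)\in\cR_n(q)\},&
\PR_n(0)&:=\textstyle\bigcup_{0<q\le1}\PR_n(q),\\
\PN_n(q)&:=\{f\in\R_n[z]:f*R_n(q)\in\cN_n(q)\},&
\PN_n(0)&:=\textstyle\bigcup_{0<q\le1}\PN_n(q).
\end{align*}
If $\mathcal X$ is one of these classes, $\cM(\mathcal X)$ is the set of
polynomials $f$ of degree at most $n$ with $f*\mathcal X\subset\mathcal X$. Such
an $f$ is real, because $\mathcal X$ contains $1,z,\dots,z^n$.

Let $f=\sum a_kz^k\in\R_n[z]$. We call $k$ an \emph{inner index} of $f$ if
$a_la_m\ne0$ for some $l<k<m$. The class $\LC_n$ consists of those $f$ for which
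$a_k^2>a_{k-1}a_{k+1}$ at every inner index, and $\LC_n^+$ consists of its
one-signed members. Finally, $f$ is \emph{extremal} if $f=c\sum_{k=0}^n(az)^k$
with $a,c\in\R\setminus\{0\}$.

\begin{theorem}[Lamprecht]\label{thm:main}
Let $n\ge1$ and $q\in[0,1]$.
\begin{enumerate}
\item[(a)] $\cM(\PR_n(q))=\{f(\pm z):f\in\overline{\PN}_n(q)\}$. For $q>0$ this
set also equals $\cM(\cR_n(q))$.
\item[(b)] $\cM(\PN_n(q))=\overline{\PN}_n(q)$. For $q>0$ this set also equals
$\cM(\cN_n(q))$.
\item[(c)] Let $0\le r<q$. Every non-extremal member of $\overline{\PR}_n(q)$
lies in $\PR_n(r)$, and every non-extremal member of $\overline{\PN}_n(q)$ lies
in $\PN_n(r)$.
\item[(d)] $\PR_n(0)=\LC_n$ and $\PN_n(0)=\LC_n^+$.
\end{enumerate}
\end{theorem}

\subsection{A positivity property of the weighted pairing}

For fixed $q$ consider the symmetric bilinear form
\[
\Big\langle\sum_{k=0}^n\alpha_kz^k,\sum_{k=0}^n\beta_kz^k\Big\rangle_n
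:=\sum_{k=0}^n\frac{\alpha_k\beta_k}{C_k^n(q)}
\]
on complex polynomials. We call a (possibly empty) product $\prod_j(1+u_jz)$
with $u_j\in\C\setminus\{0\}$ \emph{$q$-admissible} if
\[
u_k/u_j\in\R\setminus[q,1/q]\qquad\text{for all } j\ne k .
\]
Thus its zeros lie on a line through the origin and are strictly $q$-separated
along that line. We shall derive Theorem \ref{thm:main} from the following
result.

\begin{theorem}\label{thm:cone}
Let $n\geq1$ and $q\in(0,1)$. If $F=\prod_{j=1}^n(1+u_jz)$ and
$K=\prod_{j=1}^{n-1}(1+v_jz)$ are $q$-admissible, then
\[
S_n(K,F):=\langle zK,F\rangle_n\,\overline{\langle K,F\rangle_n}
\]
is a linear combination of
$u_1,\dots,u_n,\overline{v}_1,\dots,\overline{v}_{n-1}$ with non-negative
coefficients.
\end{theorem}

The two polynomials are subject to the same hypothesis, and their zeros may lie
on different lines. For this reason zeros of mixed sign need no separate
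treatment.

\subsection{Relation to earlier work}

As far as we know, Theorem \ref{thm:cone} and the identity \eqref{eq:key} behind
it are new. Several ingredients are not. Expanding a polynomial in the quotients
$F/(1+u_jz)$ is classical and is central to \cite{lamprecht}. Lamprecht also
lowers the degree with the $q$-differences in \eqref{eq:weights} and exchanges
the two factors in his induction. The weights $p_j$ below are familiar from
Hall--Littlewood polynomials \cite[Ch.~III]{macdonald}, and \eqref{eq:korkine}
is Korkine's identity \cite{korkine}.

Separation is detected by comparing $P(z)$ with $P(sz)$ in
\cite{ksv,lamprecht}. For zeros of one sign, Theorem \ref{thm:weak} is deduced
in \cite{mmp} from Lamprecht's interlacing theorems. Two elementary steps are
taken over from \cite{lamprecht} in shortened form: the rescaling in Lemma
\ref{lem:converse}, and the use of test polynomials in the necessity part of
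(a), which goes back to \cite{polyaschur}.

\subsection{Structure of the paper}

Section \ref{sec:sep} collects simple facts about separated zeros. Theorem
\ref{thm:cone} is proved in Section \ref{sec:identity}. Section
\ref{sec:newton} treats log-concavity, and Section \ref{sec:hadamard} completes
the proof of Theorem \ref{thm:main}.

\section{Polynomials with Separated Zeros}\label{sec:sep}

Let $q\in(0,1]$. We shall use the following facts.

\begin{enumerate}
\item[(F1)] The closures $\overline{\cR}_n(q)$ and $\overline{\cN}_n(q)$ are
obtained by omitting the word ``strictly'' from the definitions. In each of
them, the real multiples of its $q$-admissible members of degree $n$ are dense.
\end{enumerate}
Indeed, $q$-separation passes to non-zero limits by Hurwitz's theorem.
Conversely, given a polynomial with $q$-separated zeros, order its non-zero
zeros by increasing modulus and multiply the $j$th by $(1+\varepsilon)^j$. Then
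replace a factor $z^l$ by $\prod_{j=1}^l(z+\varepsilon^j)$, raise the degree to
$n$ with factors $1+\varepsilon z,1+\varepsilon^2z,\dots$, and let
$\varepsilon\downarrow0$.

\begin{enumerate}
\item[(F2)] $\cR_n(q)=\bigcup_{0<r<q}\overline{\cR}_n(r)$. This is immediate
from (F1).
\item[(F3)] The map $f\mapsto f*R_n(q)$ is a linear automorphism of $\R_n[z]$
that commutes with convolutions. It carries $\PR_n(q)$ onto $\cR_n(q)$. Hence it
also matches their closures, and $\cM(\PR_n(q))=\cM(\cR_n(q))$. The same holds
for $\PN_n(q)$ and $\cN_n(q)$.
\item[(F4)] A real polynomial with only real zeros has no positive zero if and
only if it is one-signed. Hence each of $\cN_n(q)$, $\overline{\cN}_n(q)$,
$\PN_n(q)$, $\overline{\PN}_n(q)$ and $\PN_n(0)$ consists of the one-signed
members of the corresponding class with $\cR$ in place of $\cN$.
\end{enumerate}

Admissibility is preserved by deleting factors and by substituting $\zeta z$ for
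$z$, where $\zeta\in\C\setminus\{0\}$. A $q$-admissible polynomial is
$s$-admissible for all $s\in[q,1]$, and also for all $s<q$ close to $q$. For
$F=\prod_j(1+u_jz)$ we write $F_j:=F/(1+u_jz)$ and $F_{jk}:=F_j/(1+u_kz)$.

\begin{lemma}\label{lem:weights}
Let $q\in(0,1)$ and let $F=\prod_{j=1}^n(1+u_jz)$, $n\geq 1$, be $q$-admissible.
Then there are $p_1,\dots,p_n>0$ with sum $1$ such that
\begin{equation}\label{eq:weights}
\sum_jp_jF_j(z)=\frac{F(qz)-q^nF(z)}{1-q^n},\qquad
\sum_jp_ju_jF_j(z)=\frac{F(z)-F(qz)}{(1-q^n)z}.
\end{equation}
\end{lemma}

\begin{proof}
Since $F(qz)-q^nF(z)$ has degree less than $n$, interpolation at the points
$-1/u_j$ gives the first formula with
\[
p_j=\frac{1-q}{1-q^n}\prod_{k\ne j}\frac{1-qu_k/u_j}{1-u_k/u_j}.
\]
Every factor is positive by admissibility, and $z=0$ gives $\sum p_j=1$. To get
the second formula, subtract the first from $F$ and use $F-F_j=u_jzF_j$.
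\end{proof}

\section{An Identity for the Weighted Pairing}\label{sec:identity}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Take $p_j$ from Lemma \ref{lem:weights} and put
\[
\widetilde K(z):=K(z/q),\qquad Q_j:=\langle F_j,\widetilde K\rangle_{n-1}.
\]
By \eqref{eq:C} we have, for $0\le k<n$,
\[
\frac{q^k-q^n}{1-q^n}=\frac{q^kC_k^{n-1}(q)}{C_k^n(q)},\qquad
\frac{1-q^{k+1}}{1-q^n}=\frac{q^kC_k^{n-1}(q)}{C_{k+1}^n(q)}.
\]
Pairing \eqref{eq:weights} with $\widetilde K$ therefore gives
\[
\sum_jp_jQ_j=\langle K,F\rangle_n,\qquad \sum_jp_ju_jQ_j=\langle zK,F\rangle_n .
\]
Since $\sum p_j=1$, all complex numbers $X_j,Y_j$ satisfy
\begin{equation}\label{eq:korkine}
\Big(\sum_jp_jX_j\Big)\Big(\sum_jp_jY_j\Big)
=\sum_jp_jX_jY_j-\sum_{j<k}p_jp_k(X_j-X_k)(Y_j-Y_k).
\end{equation}
We choose $X_j=u_jQ_j$ and $Y_j=\overline{Q}_j$. From $F_j=(1+u_kz)F_{jk}$ and
$F_k=(1+u_jz)F_{jk}$ we get
\begin{align*}
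u_jQ_j-u_kQ_k&=(u_j-u_k)\langle F_{jk},\widetilde K\rangle_{n-1},\\
Q_j-Q_k&=-(u_j-u_k)\langle zF_{jk},\widetilde K\rangle_{n-1}.
\end{align*}
Thus \eqref{eq:korkine} becomes
\begin{equation}\label{eq:key}
S_n(K,F)=\sum_jp_j|Q_j|^2\,u_j
+\sum_{j<k}p_jp_k|u_j-u_k|^2\;\overline{S_{n-1}(F_{jk},\widetilde K)} .
\end{equation}
For $n=1$ the second sum is empty and we are done. For $n\ge2$ the polynomials
$F_{jk}$ and $\widetilde K$ are $q$-admissible of degrees $n-2$ and $n-1$. By
induction, $S_{n-1}(F_{jk},\widetilde K)$ is a non-negative combination of the
numbers $v_i/q$ and $\overline{u}_i$. Its conjugate is then a non-negative
combination of the $\overline{v}_i$ and $u_i$, and \eqref{eq:key} completes the
proof.
\end{proof}

We need only the following special case, in which $\U$ denotes the open upper
half-plane.

\begin{corollary}\label{cor:ineq}
Let $q\in(0,1]$, $f\in\overline{\PR}_n(q)$ and $K\in\overline{\cN}_{n-1}(q)$.
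Define polynomials $A$ and $B$ by
\[
A=f*K,\qquad zB=f*(zK).
\]
Then $\Im(A\overline B)\ge0$ on $\U$, and $A'B-AB'\ge0$ on $\R$.
\end{corollary}

\begin{proof}
By (F1), (F3) and homogeneity we may assume that $F:=f*R_n(q)$ and $K$ are
$q$-admissible of degrees $n$ and $n-1$. In the notation of Theorem
\ref{thm:cone}, the $u_j$ are then real and the $v_j$ are positive. We may also
assume $q<1$, since the case $q=1$ follows by keeping $F$ and $K$ fixed and
letting $q\uparrow1$.

For $\zeta\in\U$ we have
\[
\langle K,F(\zeta z)\rangle_n=A(\zeta),\qquad
\langle zK,F(\zeta z)\rangle_n=\zeta B(\zeta).
\]
Theorem \ref{thm:cone}, applied to $K$ and $F(\zeta z)=\prod(1+\zeta u_jz)$,
gives $\zeta B(\zeta)\overline{A(\zeta)}=\alpha\zeta+\beta$ with $\alpha\in\R$
and $\beta\ge0$. Hence
$A(\zeta)\overline{B(\zeta)}=\alpha+\beta/\overline\zeta$ has non-negative
imaginary part. The second assertion follows because
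$\Im(A\overline B)(x+iy)=y\,(A'B-AB')(x)+O(y^2)$ as $y\downarrow0$.
\end{proof}

\section{Newton's Inequalities and Their Converse}\label{sec:newton}

\begin{lemma}\label{lem:newton}
For $q\in(0,1]$ we have $\PR_n(q)\subset\LC_n$.
\end{lemma}

\begin{proof}
Let $k$ be an inner index of $f=\sum a_jz^j\in\PR_n(q)$. For $K=z^{k-1}(1+z)$,
Corollary \ref{cor:ineq} gives
\[
0\le(A'B-AB')(1)=a_k^2-a_{k-1}a_{k+1}.
\]
A small real change of $a_{k-1},a_k,a_{k+1}$ alters neither the degree of
$f*R_n(q)$ nor its order at the origin. The other zeros are simple, so they stay
real and strictly $q$-separated. The inequality therefore holds in a
neighbourhood of $(a_{k-1},a_k,a_{k+1})$. As an indefinite quadratic form has no
local minimum, the inequality is strict.
\end{proof}

\begin{lemma}\label{lem:converse}
Every $f\in\LC_n$ lies in $\PR_n(q)$ for all small $q>0$.
\end{lemma}

\begin{proof}
Let $f=\sum a_kz^k\neq0$ and $H_q:=f*R_n(q)$. Let $a_l,a_m$, $l<m$, be
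consecutive non-zero coefficients. If $m>l+1$, the inequality at the inner index
$l+1$ shows that $m=l+2$ and $a_la_m<0$. Hence $a_lz^l+a_mz^m$ has $m-l$ simple
real zeros $\xi\ne0$, of opposite signs if there are two. By \eqref{eq:C}, as
$q\to0$,
\[
q^{lm/2}H_q\big(q^{-(l+m-1)/2}z\big)
=\sum_k(1+o(1))\,q^{(k-l)(k-m)/2}a_kz^k\longrightarrow a_lz^l+a_mz^m .
\]
So each $\xi$ yields a zero $(\xi+o(1))q^{-(l+m-1)/2}$ of $H_q$, which is real
because $\xi$ is simple and $H_q$ is real. Counting shows that all non-zero
zeros of $H_q$ arise in this way.

Two zeros $x,y$ of equal sign with $0<|x|\le|y|$ come from different pairs
$(l,m)$. If these pairs are $(k-1,k)$ and $(k,k+1)$, then
$x/y=q\,(a_{k-1}a_{k+1}/a_k^2+o(1))$. Otherwise $x/y=O(q^{3/2})$. In both cases
$x/y<q$ for small $q$.
\end{proof}

\section{Hadamard Products Preserving Zero Separation}\label{sec:hadamard}

\begin{theorem}\label{thm:weak}
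Let $0<r\le q\le1$, $f\in\overline{\PR}_n(q)$ and $G\in\overline{\cN}_n(r)$.
Then $f*G\in\overline{\cR}_n(r)$.
\end{theorem}

\begin{proof}
By (F1) we may assume that $G=\prod_{j=1}^n(1+v_jz)$ is $r$-admissible with all
$v_j>0$. Decreasing $r$ slightly only strengthens the conclusion, so we may take
$r<1$. We may also assume that $P:=f*G\ne0$.

Let $A_j,B_j$ be the polynomials of Corollary \ref{cor:ineq} for $K=G_j$. Then
$P=A_j+v_jzB_j$, and hence
\[
\Im(zA_j\overline P)=|A_j|^2\Im z+v_j|z|^2\Im(A_j\overline{B}_j)\ge0
\qquad\text{on }\U .
\]
Let $s\in[r,1)$. Apply Lemma \ref{lem:weights} to $G$, with $s$ in place of $q$,
and convolve with $f$. This gives $P(sz)=s^nP(z)+(1-s^n)\sum_jp_jA_j(z)$ with
$p_j>0$. The real rational function
\[
\varphi_s(z):=\frac{zP(sz)}{P(z)}
\]
therefore has non-negative imaginary part on $\U$, away from its poles. The
leading term $c(z-x)^{-m}$ at a pole $x$ with $\Im x\geq0$ is compatible with
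this only if $x\in\R$, $m=1$ and $c<0$. By symmetry there are no poles with
$\Im x<0$.

A zero $x\ne0$ of $P$ is a pole of $\varphi_s$ of the same order for all but
finitely many $s$. Thus all such zeros are real and simple, and the residues
satisfy
\[
\frac{xP(sx)}{P'(x)}\le0\qquad\text{for all }s\in[r,1).
\]
So $P$ does not change sign on the open interval between $rx$ and $x$. As a zero
there would be simple, there is none. This means that the zeros of $P$ are
$r$-separated.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $0<r<q\le1$. If $f\in\overline{\PR}_n(q)$ and $f\notin\PR_n(r)$, then $f$ is
extremal.
\end{lemma}

\begin{proof}
Write $f=\sum a_kz^k$. By Theorem \ref{thm:weak}, $P:=f*R_n(r)$ lies in
$\overline{\cR}_n(r)\setminus\cR_n(r)$. Hence there is a real $x\ne0$ with
$P(x)=P(rx)=0$ and $P'(x)\ne0$. Let $A,B$ be the polynomials of Corollary
\ref{cor:ineq} for $K=\prod_{j=1}^{n-1}(1+r^jz)$. Since $R_n(r;z)=(1+z)K(z)$ and
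$R_n(r;rz)=(1+r^nz)K(z)$, we have
\[
P(z)=A(z)+zB(z),\qquad P(rz)=A(z)+r^nzB(z).
\]
Therefore $A(x)=B(x)=0$, while $A'(x)$ and $B'(x)$ do not both vanish.

Let $0\le k<n$. The $n-1$ zeros of $K$ are negative and strictly $q$-separated,
so $K+\varepsilon z^k\in\cN_{n-1}(q)$ for all small real $\varepsilon$. This
change of $K$ adds $\varepsilon a_kz^k$ to $A$ and $\varepsilon a_{k+1}z^k$ to
$B$. At the point $x$, the second inequality of Corollary \ref{cor:ineq} then
reads
\[
\varepsilon x^k\big(a_{k+1}A'(x)-a_kB'(x)\big)\ge0 .
\]
As $\varepsilon$ may have either sign, $a_{k+1}A'(x)=a_kB'(x)$ for $0\le k<n$.
If one of $A'(x)$, $B'(x)$ were zero, then $f$ and $P$ would be multiples of
$z^n$ or of $1$, although $P$ has the simple zero $x\neq0$. Hence $a_k=a_0a^k$
with $a=B'(x)/A'(x)\ne0$, and $a_0\neq0$ since $P\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (d) follows from Lemmas \ref{lem:newton} and \ref{lem:converse} and
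(F4). Statement (c) follows from Lemma \ref{lem:strict} and (F4) if $r>0$, and
then for $r=0$ by definition. By (F3) it remains to prove the first equalities
in (a) and (b).

\emph{Sufficiency.} Let $f=\sum a_kz^k\in\overline{\PN}_n(q)$. It is enough to
show that $f\in\cM(\PR_n(q))$. Indeed, $\PR_n(q)$ is invariant under
$z\mapsto-z$, so the same then holds for $f(-z)$. Moreover, $f$ is one-signed,
so (F4) gives $f\in\cM(\PN_n(q))$.

Suppose first that $q>0$, and let $G\in\cR_n(q)$. By (F2) and (F3) we can write
$G=g*R_n(r)$ with $0<r<q$ and $g\in\overline{\PR}_n(r)$. Theorem \ref{thm:weak}
and (F4) give $f*R_n(r)\in\overline{\cN}_n(r)$. A second application of Theorem
\ref{thm:weak}, now with both parameters equal to $r$, gives
\[
f*G=g*\big(f*R_n(r)\big)\in\overline{\cR}_n(r)\subset\cR_n(q).
\]
Thus $f\in\cM(\cR_n(q))=\cM(\PR_n(q))$.

Now let $q=0$ and assume, as we may, that all $a_k\ge0$. By (d), $f$ is a limit
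of members of $\LC_n^+$. From them it inherits the inequalities
$a_k^2\ge a_{k-1}a_{k+1}$, and $a_k\ge\min(a_l,a_m)$ for $l\le k\le m$. Let
$g=\sum b_kz^k\in\LC_n$, and let $k$ be an inner index of $f*g$. Then $k$ is an
inner index of both factors, so $a_{k-1}a_{k+1}>0$ and
\[
a_k^2b_k^2\ge a_{k-1}a_{k+1}b_k^2>a_{k-1}b_{k-1}\,a_{k+1}b_{k+1}.
\]
Hence $f*g\in\LC_n=\PR_n(0)$.

\emph{Necessity.} Choose $g_\nu\in\PN_n(q)$ with positive coefficients and
$g_\nu\to1+z+\dots+z^n$. For $q>0$ we can take the coefficients
$C_k^n(r_\nu)/C_k^n(q)$ with $0<r_\nu<q$ and $r_\nu\to q$. The sequence for
$q=1$ also serves for $q=0$. If $f\in\cM(\PN_n(q))$, then
$f=\lim f*g_\nu\in\overline{\PN}_n(q)$. This proves (b).

Finally, let $f=\sum a_kz^k\in\cM(\PR_n(q))$. For $0<k<n$ the polynomial
$z^{k-1}-z^{k+1}$ lies in $\PR_n(q)$. By (d) we get
$a_{k-1}z^{k-1}-a_{k+1}z^{k+1}\in\LC_n$, and so $a_{k-1}a_{k+1}\ge0$. Since also
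$f*g_1\in\LC_n$, it follows that $a_k\ne0$ at every inner index of $f$. The
non-zero coefficients of $f$ are therefore consecutive, and their signs are
constant or alternating. So one of the polynomials $f(\pm z)$, say $h$, is
one-signed. By (F4) we have $h*g_\nu\in\PN_n(q)$, and letting $\nu\to\infty$
gives $h\in\overline{\PN}_n(q)$. This proves (a).
\end{proof}

\end{document}
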